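\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\VL}{V\mathord{=}L}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\ME}{\mathsf{ME}}
\newcommand{\cant}{2^{\omega}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\set}[2]{\{ #1 \,\vert\, #2 \}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:first}}
\newtheorem*{thmB}{Theorem \ref{thm:second}}
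\newtheorem*{thmC}{Theorem \ref{thm:third}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Counterexamples to the Projection Theorem]{Co-analytic Counterexamples to the Projection Theorem and the Axioms They Need}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under $\VL$, L.\ Richter \cite{richter} obtained for each $\epsilon\in[0,1)$ a co-analytic plane set of Hausdorff dimension $1+\epsilon$ whose projections all have dimension $\epsilon$. We weaken $\VL$ to a guessing principle that also holds in the Cohen, Sacks and Laver extensions of $L$. From it we build, for all $n\geq 2$ and $s\in[0,n]$, a co-analytic subset of $\rr^n$ of dimension $s$ whose image under every $C^1$ submersion into any $\rr^m$ has the least possible dimension, $\max\{0,s-n+m\}$. For plane sets meeting every ray, and arbitrary gauge functions, we find the exact set-theoretic strength of such examples. Finally, we show that some hypothesis is needed even if definability is dropped: it is consistent with $\ZFC$ that every subset of $\rr^n$ satisfies the conclusions of the projection theorem on a set of planes of full outer measure. Hence $\ZFC$ does not prove that R.\ O.\ Davies' counterexample exists, which answers a question of T.\ Slaman.
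\end{abstract}

\maketitle

\section{Introduction}

Hausdorff dimension measures how economically a set can be covered by small pieces. A projection sends a cover to a cover, so it cannot raise dimension. Conversely, a cover of the projection of a plane set pulls back to a family of strips, and cutting the strips into squares shows that at most one unit of dimension is lost. For an analytic set, Marstrand's theorem \cite{marstrand} says that almost every projection is as large as it could be.

Without definability, the opposite extreme can occur. From the Continuum Hypothesis, R.\ O.\ Davies \cite{davies} obtained a plane set of dimension $1$ whose projections all have dimension $0$. We call such a set a \emph{Davies set}. Under the same hypothesis, D.\ Stull \cite{stull} found sets of dimension $1+\epsilon$ whose projections have dimension $\epsilon$ for an interval of directions. L.\ Richter \cite{richter}, and independently T.\ Slaman and Stull in unpublished work, reached the lowest possible projective complexity: if $\VL$, then for each $\epsilon\in[0,1)$ some co-analytic plane set has dimension $1+\epsilon$ and has projections of dimension $\epsilon$ in all directions. Richter's proof rests on a recursion theorem of Z.\ Vidny\'anszky \cite{zoltan}.

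Two recent papers use related constructions. Y.\ Wang \cite{wang}, again under $\VL$, controls countably many nonlinear images at a time in order to build co-analytic fields of prescribed dimension. N.\ Greenberg and D.\ Turetsky \cite{GT} construct in $\ZFC$ a $\Pi^0_2$ plane set of dimension $1$ whose projections in all hyperarithmetic directions have dimension $0$. Slaman has asked whether $\ZFC$ proves that a Davies set exists \cite[Problem 7.1]{problems}; see also the introduction of \cite{GT}.

In this paper we strengthen the conclusion of Richter's theorems, weaken their hypothesis, and answer Slaman's question in the negative.

\subsection{The projection theorem}
Let $1\le m<n$, and give the space $G(n,m)$ of $m$-dimensional subspaces of $\rr^n$ its invariant probability measure. We call $P\in G(n,m)$ \emph{good} for a set $E\subset\rr^n$ if both of the following hold:
\begin{enumerate}
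\item $\dim_H(\proj_P(E))=\min\{m,\dim_H(E)\}$;
\item if $\dim_H(E)>m$, then $\hh^m(\proj_P(E))>0$.
\end{enumerate}
Otherwise $P$ is \emph{exceptional}. Hausdorff measures are outer measures throughout, so this makes sense for every $E$.

\begin{thm}[Marstrand \cite{marstrand}, Mattila \cite{mattila}]
If $E\subset\rr^n$ is analytic, then almost every $P\in G(n,m)$ is good for $E$.
\end{thm}

\subsection{Our theorems}
For $f\colon\omega\to\omega\setminus\{0\}$, let $\prod f$ be the set of $g\in\omega^\omega$ with $g(j)<f(j)$ for all $j$. Consider the following guessing principle.
\begin{quote}
$\GG(f)$: there is a real $a$ such that every $g\in\prod f$ agrees infinitely often with some function in $L[a]$.
\end{quote}
We write $\GG$ for ``$\GG(f)$ holds for all computable $f$'', and $\GG^+$ for ``$\GG(f)$ holds for all $f$''. Both are trivial under $\VL$, and both survive the addition of any number of Cohen reals to $L$. In particular, neither implies the Continuum Hypothesis. The principle $\GG$ also holds in the Sacks, Miller, Laver and Mathias models over $L$ (Proposition \ref{prp:models}).

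A \emph{submersion} is a $C^1$ map $F\colon U\to\rr^m$, with $U\subset\rr^n$ open and nonempty, whose derivative has rank $m$ everywhere. Gauges and $h$-null sets are reviewed in Section \ref{sec:prelim}.

\begin{thmA}[$\GG$]
Let $n\ge2$ and $s\in[0,n]$, and put $t_m=\max\{0,s-n+m\}$. There is a co-analytic set $E\subset\rr^n$ with $\dim_H(E)=s$ such that, for all $1\le m\le n$ and every submersion $F\colon U\to\rr^m$,
\[
\dim_H(F(E\cap U))=t_m,
\]
and $\hh^{t_m}(F(E\cap U))=0$ if $t_m>0$. Under $\GG^+$, given any gauge $h$, we may also arrange that $F(E\cap U)$ is $h$-null whenever $t_m=0$.
\end{thmA}

Richter's theorems are the case of $n=2$, $1\le s<2$ and linear $F$. The value $t_m$ is the least possible, and one set attains it simultaneously for all orthogonal projections, radial projections and pinned distance maps. For instance, $n=s=2$ gives a co-analytic set of dimension $2$ all of whose projections and pinned distance sets are Lebesgue null. We also determine all pairs $(s,t)$ for which a co-analytic set of dimension $s$ can have all of its projections of dimension $t$ (Corollary \ref{cor:pairs}).

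Vidny\'anszky's theorem cannot give Theorem \ref{thm:first}. The sets it produces have no perfect subset \cite[Section 5.2]{zoltan}. Such co-analytic sets have size at most $\aleph_1$, and so have dimension $0$ once $\aleph_2$ Cohen reals are added. We use a union of Borel sets instead.

Richter's Davies set has dimension $1$ because it meets every ray in a quadrant. (A \emph{ray} is an open half-line starting at the origin.) For examples of this kind, with arbitrary gauges, guessing is exactly what is needed.

\begin{thmB}
The following are equivalent.
\begin{enumerate}
\item $\GG^+$.
\item For every gauge $h$, some co-analytic plane set meets every ray and has $h$-null projections in all directions.
\item For every gauge $h$, some $\bS^1_2$ plane set meets every ray and has $h$-null projections in a non-null set of directions.
\end{enumerate}
\end{thmB}

Our third theorem concerns arbitrary sets.

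\begin{thmC}
After adding at least $(2^{\aleph_0})^+$ random reals to a model of $\ZFC$, the following holds. For all $1\le m<n$ and every $E\subset\rr^n$, the planes that are good for $E$ form a set of full outer measure in $G(n,m)$. In particular, there is no Davies set.
\end{thmC}

So if $\ZFC$ is consistent, the existence of a Davies set is independent of it. The proof combines T.\ Carlson's measure extension theorem \cite{carlson} with the potential-theoretic proof of the projection theorem.

In this model, full outer measure cannot in general be improved to full measure, even for co-analytic sets (Proposition \ref{prp:sharp}). We do not decide whether $\ZFC$ proves that some set has a non-null set of exceptional directions. Nor do we claim that $\GG$ is necessary for Theorem \ref{thm:first}.

\section{Preliminaries}\label{sec:prelim}

\subsection{A review of gauges and null sets}
A \emph{gauge} is a continuous, strictly increasing $h\colon[0,\infty)\to[0,\infty)$ with $h(0)=0$. A set $X\subset\rr^n$ is \emph{$h$-null} if it has countable covers $(U_i)$ with $\sum_i h(\diam U_i)$ arbitrarily small. For $h(\delta)=\delta^t$ this says that $\hh^t(X)=0$. Fix a gauge $h_*$ with $h_*(\delta)=1/\log_2(1/\delta)$ for $0<\delta\le1/2$. Every $h_*$-null set has dimension $0$.

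A subset of $\rr^n$ of diameter at most $C\delta$ is covered by boundedly many balls of diameter at most $\delta$, the bound depending only on $C$ and $n$. Hence the $\sigma$-ideal of $h$-null sets does not depend on the norm, and locally Lipschitz maps between Euclidean spaces send $h$-null sets to $h$-null sets. We also use the usual Borel--Cantelli description of this ideal.

\begin{lem}\label{lem:BC}
If $\sum_i h(\diam U_i)<\infty$, then $\limsup_i U_i$ is $h$-null. Conversely, every $h$-null set is contained in $\limsup_i D_i$ for some open balls $D_i$, with rational centres and positive rational radii, such that $\sum_i h(\diam D_i)<1$.
\end{lem}

\begin{proof}
Every tail of $(U_i)$ covers $\limsup_i U_i$. For the converse, take for each $k$ an infinite cover by such balls with sum less than $2^{-k-1}$, and list all these covers in one sequence.
\end{proof}

\begin{lem}\label{lem:lower}
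If $F\colon U\to\rr^m$ is a submersion and $X\subset U$, then $\dim_H(F(X))\ge\dim_H(X)-(n-m)$.
\end{lem}

\begin{proof}
Near each point of $U$, adjoining $n-m$ suitable coordinates to $F$ gives a bi-Lipschitz map, which sends the nearby part of $X$ into $F(X)\times\rr^{n-m}$. If $Z\subset\rr^m$ has diameter $\delta\in(0,1)$, then $Z\times[0,1]^{n-m}$ is covered by $O(\delta^{m-n})$ sets of diameter $\delta$. So the product has dimension at most $\dim_H(F(X))+n-m$. Now use countable stability of dimension.
\end{proof}

\subsection{Measures and their projections}
We need two classical results. The first is Frostman's lemma for analytic sets; see \cite[Section II]{carleson} or \cite[Chapter 3 and Appendix B]{BP}. Here $B(x,r)$ is the closed ball.

\begin{thm}\label{thm:frostman}
If $B\subset\rr^n$ is analytic and not $h$-null, then there are a Borel probability measure $\mu$, supported on a compact subset of $B$, and a constant $C$ such that $\mu(B(x,r))\le Ch(r)$ for all $x$ and $r$.
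\end{thm}

The second is the projection theorem for measures, due to Kaufman \cite{kaufman} and Mattila \cite{mattila}; see \cite[Chapters 8 and 9]{mattilaBook}.

\begin{thm}\label{thm:KM}
Let $0<t\le m<n$ and $t'>t$. Let $\mu$ be a compactly supported Borel probability measure on $\rr^n$ with $\mu(B(x,r))\le Cr^{t'}$ for all $x$ and $r$. Then for almost every $P\in G(n,m)$, the image of $\mu$ under $\proj_P$ vanishes on all Borel sets $N$ with $\hh^t(N)=0$.
\end{thm}

Indeed, $\mu$ has finite $t$-energy. Almost all of its projections therefore have finite $t$-energy if $t<m$, and are absolutely continuous if $t=m$.

\subsection{Descriptive set theory}
The following facts can be found in \cite[Chapters 25 and 26]{jech} and \cite[Sections 12--14]{kanamori}. Let $a$ be a real.
\begin{itemize}
\item[(D1)] The canonical well-order $\le_a$ of $\cant\cap L[a]$ has type $\omega_1^{L[a]}$. The relation ``$z\in L[a]$, and the columns of $v$ are exactly the reals $z'\le_a z$'' is $\Sigma^1_2(a)$.
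\item[(D2)] (Kond\^o) Co-analytic relations are uniformised by functions with co-analytic graphs, and likewise for $\bS^1_2$.
\item[(D3)] (Shoenfield) Every nonempty $\Pi^1_1(a)$ set has a member in $L[a]$.
\item[(D4)] If $\omega_1^{L[a]}=\omega_1$, then every $\Sigma^1_2(a)$ set is a union of Borel sets coded in $L[a]$.
\item[(D5)] (Solovay) If $\omega_1^{L[b]}<\omega_1$ for all reals $b$, then all $\bS^1_2$ sets are Lebesgue measurable.
\end{itemize}

\subsection{Coding points by arrays}
Fix $n$. For $k\le\omega$, let $\Omega_k$ be the set of arrays $\sigma\colon\{1,\dots,n\}\times k\to\{0,1\}$. Row $i$ holds the binary digits of the $i$-th coordinate of the point
\[
\val(\sigma)=\Big(\sum_{p<k}\sigma(i,p)2^{-p-1}\Big)_{1\le i\le n}\in[0,1]^n.
\]
We write $\sigma\res r$ for the first $r$ columns of $\sigma$. For finite $k$, let $Q(\sigma)=\val(\sigma)+[0,2^{-k}]^n$. The fair-coin measure on $\Omega_\omega$ is denoted by $\lambda$.

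\section{Constructing co-analytic sets by guessing}

We first check that our hypotheses hold in the models mentioned above. The arguments are standard; see \cite{BJ} for the forcing notions, and for the device of guessing on blocks that is used throughout this section.

\begin{prp}\label{prp:models}
$\GG^+$ holds in every extension of $L$ by Cohen reals. $\GG$ holds in every extension of $L$ by a forcing with the Laver property.
\end{prp}

\begin{proof}
We take $a=0$. In a Cohen extension, any $g\in\omega^\omega$ has a name $\dot g$ in a countable complete subforcing $\set{p_e}{e<\omega}$. In $L$, let $g'(\langle e,i\rangle)$ be a value that some extension of $p_e$ forces $\dot g(\langle e,i\rangle)$ to take. By density, $g$ and $g'$ agree infinitely often.

For the second claim, let $f$ be computable and $g\in\prod f$. Split $\omega$ into consecutive intervals $I_i$ of length $2^i$. The Laver property gives $S\in L$ with $|S(i)|\le2^i$ and $g\res I_i\in S(i)$ for all $i$. In $L$, let $g'$ follow the $e$-th member of $S(i)$ at the $e$-th point of $I_i$. Then $g'$ agrees with $g$ somewhere on each $I_i$.
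\end{proof}

Now let $(A_j)_{j<\omega}$ be a sequence of nonempty finite sets of finite objects, which we identify with natural numbers. From here on let $I_i=[i^2,(i+1)^2)$.

\begin{dfn}
A function $g\in\prod_jA_j$ is \emph{guessed by $L[a]$} if there is $g'\in L[a]\cap\prod_jA_j$ with $g\res I_i=g'\res I_i$ for infinitely many $i$.
\end{dfn}

\begin{lem}\label{lem:blocks}
If $\GG(f)$ holds and $f(i)\ge\prod_{j\in I_i}|A_j|$ for all $i$, then there is a real $a$ such that every $g\in\prod_jA_j$ is guessed by $L[a]$.
\end{lem}

\begin{proof}
Enlarge a witness $a$ for $\GG(f)$ so that the sequence $(A_j)$ lies in $L[a]$. In $L[a]$, number the elements of $\prod_{j\in I_i}A_j$ by integers below $f(i)$. Now apply $\GG(f)$ to the function sending $i$ to the number of $g\res I_i$.
\end{proof}

The next proposition, a theorem of $\ZFC$, takes the place of transfinite recursion.

\begin{prp}\label{prp:W}
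For every real $a$ there are a co-analytic set $W\subset\cant$ and a Borel map $w\mapsto g_w$ from $\cant$ to $\prod_jA_j$ with the following property. If $g$ is guessed by $L[a]$, then
\[
W(g)=\set{w\in W}{g_w(j)=g(j)\text{ for infinitely many }j}
\]
is nonempty, and $W\setminus W(g)$ is countable.
\end{prp}

\begin{proof}
Write the relation in (D1) as $\exists v'\,R(z,v,v')$ with $R$ co-analytic. By (D2) there is a co-analytic $R^*\subset R$ containing exactly one triple $(z,v,v')$ for each $z\in\cant\cap L[a]$. Let
\[
W=\set{z\oplus v\oplus v'}{(z,v,v')\in R^*}.
\]
The element of $W$ belonging to $z$ computes every $z'\le_az$. Each real of $L[a]$ has only countably many $\le_a$-predecessors. It is therefore computed by some element of $W$, and by all but countably many of them.

For $j=i^2+e\in I_i$, let $g_w(j)$ be the output of the $e$-th oracle machine with oracle $w$ on input $j$, provided that it halts with an output in $A_j$. Otherwise let $g_w(j)=\min A_j$. This is a Borel function of $w$.

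Let $g'$ witness that $g$ is guessed by $L[a]$, and suppose that $w$ computes $g'$ by the $e$-th machine. Then $g_w(i^2+e)=g'(i^2+e)$ for all $i\ge e$, and for infinitely many $i$ this value is $g(i^2+e)$. So $W(g)$ contains every $w\in W$ that computes $g'$.
\end{proof}

\section{The Proof of Theorem \ref{thm:first}}\label{sec:first}

\begin{thm}[$\GG$]\label{thm:first}
Let $n\ge2$ and $s\in[0,n]$, and put $t_m=\max\{0,s-n+m\}$. There is a co-analytic set $E\subset\rr^n$ with $\dim_H(E)=s$ such that, for all $1\le m\le n$ and every submersion $F\colon U\to\rr^m$,
\[
\dim_H(F(E\cap U))=t_m,
\]
and $\hh^{t_m}(F(E\cap U))=0$ if $t_m>0$. Under $\GG^+$, given any gauge $h$, we may also arrange that $F(E\cap U)$ is $h$-null whenever $t_m=0$.
\end{thm}

In this section, distances are taken in the maximum norm.

\subsection{A roadmap}
Each $w\in W$ turns an array $y$ into a point by rewriting some of its digits. At each stage, $g_w$ supplies two guesses. The first is a way of rewriting digits that might move the value of a submersion close to a coarse grid. The second is an initial segment of $y$. The piece $E_w$ retains only the points for which the second guess is right infinitely often, so it is very small.

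Given a submersion, all but countably many $w$ make the first guess correctly infinitely often, and one null set then contains the images of all their pieces. The remaining pieces are countably many small sets. On the other hand, every $y$ contributes a point to some piece, and this point keeps enough digits of $y$ to make the union large.

Coding the parameter of a construction into its points goes back to \cite{EKM,miller}. We follow Greenberg and Turetsky \cite{GT} in writing an oracle into every point of a compact set, in taking a union over oracles, and in correcting some coordinates while the others stay free. The additional ideas here are to guess the corrections and to cut each compact set down by the second guess.

\subsection{The construction}\label{sec:construction}
We work in $\ZFC$ until Section \ref{sec:finish}. Fix $n$ and $s$, a gauge $h$, a real $a$, and a nonempty family $\JJ$ of nonempty subsets of $\{1,\dots,n\}$. Choose integers $0=k_0<k_1<\cdots$ such that
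\begin{equation}\label{eq:k}
k_{j+1}\ge(j+1)(k_j+2)\qquad\text{and}\qquad 2^{n(k_j+2)}h(2^{-k_{j+1}})\le2^{-j}.
\end{equation}
If $h=h_*$, we take the computable sequence given by $k_{j+1}=2^{n(k_j+2)+j}$. For $1\le m\le n$, put
\[
u_{j,m}=\max\{k_j+2,\ \lfloor t_mk_{j+1}/m\rfloor-j\}.
\]
Then $k_j+2\le u_{j,m}\le k_{j+1}$ and $u_{j,m}/k_{j+1}\to t_m/m$. Hence
\begin{equation}\label{eq:density}
\lim_{j\to\infty}\frac{m(k_{j+1}-u_{j,m})}{k_{j+1}-k_j}=m-t_m\le n-s.
\end{equation}
Let $h_m(\delta)=\delta^{t_m}$ if $t_m>0$, and $h_m=h$ if $t_m=0$. Then
\begin{equation}\label{eq:sum}
\sum_j2^{mu_{j,m}}\,h_m(2^{-k_{j+1}})<\infty.
\end{equation}
Indeed, if $t_m>0$ the terms are eventually at most $2^{-mj}$. If $t_m=0$ they are at most $2^{-j}$ by \eqref{eq:k}.

\begin{dfn}
Let $J\in\JJ$. A \emph{$J$-correction at stage $j$} is a map $T\colon\Omega_{k_{j+1}}\to\Omega_{k_{j+1}}$ such that, for every $\sigma$, the arrays $\sigma$ and $T(\sigma)$ agree outside $J\times[u_{j,|J|},k_{j+1})$.
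\end{dfn}

Let $A_j$ be the finite set of pairs $(T,\tau)$, where $T$ is a $J$-correction at stage $j$ for some $J\in\JJ$, and $\tau\in\Omega_{k_{j+1}}$. Take $W$ and $w\mapsto g_w$ from Proposition \ref{prp:W}, and write $g_w(j)=(T^w_j,\tau^w_j)$.

For $w\in\cant$ and $y\in\Omega_\omega$, we define $x=\Phi_w(y)\in\Omega_\omega$ in stages. At stage $j$ we are given $x\res k_j$.
\begin{enumerate}
\item Extend $x\res k_j$ by the columns of $y$ with indices in $[k_j,k_{j+1})$.
\item Overwrite the entries $(n,k_j)$ and $(n,k_j+1)$ by $w(j)$ and $1-w(j)$. Call the resulting array $\sigma$.
\item Let $x\res k_{j+1}=T^w_j(\sigma)$.
\end{enumerate}
Step (3) leaves the first $k_j+2$ columns alone. Since $\Phi_w(y)\res k_j$ is determined by $y\res k_j$, $w\res j$ and $g_w\res j$, we may also apply $\Phi_w$ to elements of $\Omega_{k_j}$. Define
\begin{align*}
K_w&=\set{\val(\Phi_w(y))}{y\in\Omega_\omega},\\
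E_w&=K_w\cap\limsup_jQ(\Phi_w(\tau^w_j)),\\
E^\circ&=\bigcup_{w\in W}E_w.
\end{align*}

\subsection{The verification}

\subsubsection{The complexity of $E^\circ$}

\begin{lem}\label{lem:coanalytic}
The set $E^\circ$ is co-analytic.
\end{lem}

\begin{proof}
By compactness, $K_w=\bigcap_j\bigcup_{\sigma\in\Omega_{k_j}}Q(\Phi_w(\sigma))$. So the relation $p\in E_w$ is Borel in $(p,w)$. If $p\in K_w$, then by step (2) the last coordinate of $p$ has a binary expansion with infinitely many zeroes and infinitely many ones. This is then its only expansion, and its digit at position $k_j$ is $w(j)$. Hence there is a Borel map $d\colon[0,1]^n\to\cant$ with $d(p)=w$ whenever $p\in K_w$. Therefore
\[
E^\circ=\set{p\in[0,1]^n}{d(p)\in W\text{ and }p\in E_{d(p)}}.\qedhere
\]
\end{proof}

\subsubsection{The dimension of $E^\circ$}
For $y\in\Omega_\omega$, let $g^y(j)=(\mathrm{id},y\res k_{j+1})\in A_j$. Let $Y$ be the set of $y$ for which $g^y$ is guessed by $L[a]$. By taking any $w\in W(g^y)$, we see that
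\begin{equation}\label{eq:seed}
\text{for every $y\in Y$ there is $w\in W$ with }\val(\Phi_w(y))\in E_w.
\end{equation}
We have no control over how $w$ depends on $y$, so the following estimate treats all $w$ at once.

\begin{lem}\label{lem:dimension}
If $Y$ has positive outer measure, then $\dim_H(E^\circ)\ge s$.
\end{lem}

\begin{proof}
We may assume $s>0$. Fix $0<\eta<s/2$. For a sequence $\vec J=(J_i)_{i<\omega}$ in $\JJ$, let
\[
D(\vec J)=\bigcup_i\Big(\{(n,k_i),(n,k_i+1)\}\cup\big(J_i\times[u_{i,|J_i|},k_{i+1})\big)\Big).
\]
For each $w$ there is a $\vec J$ such that, for all $y$, the arrays $y$ and $\Phi_w(y)$ agree outside $D(\vec J)$.

Suppose $k_j<r\le k_{j+1}$, and let $D_r(\vec J)$ be the part of $D(\vec J)$ in the first $r$ columns. It depends only on $J_0,\dots,J_j$, so there are at most $2^{n(j+1)}$ such sets. Choose $i_0$ so that, from stage $i_0$ on, the quotient in \eqref{eq:density} is at most $n-s+\eta$ for every $m$. The interval $[u_{i,m},k_{i+1})$ is a final segment of $[k_i,k_{i+1})$. Its density in any initial segment of $[k_i,k_{i+1})$ is thus at most its density in the whole. Summing over the stages gives
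\[
|D_r(\vec J)|\le nk_{i_0}+2(j+1)+(n-s+\eta)r.
\]

For $X\subset\rr^n$, let $Y_X$ be the set of $y\in\Omega_\omega$ such that $\val(\Phi_w(y))\in X$ for some $w$. If $\diam X<2^{-r}$, then $X$ meets $Q(\sigma)$ for at most $2^n$ arrays $\sigma\in\Omega_r$. For $y\in Y_X$, the array $y\res r$ agrees with one of these $\sigma$ outside one of the sets $D_r(\vec J)$. Hence
\[
\lambda^*(Y_X)\le2^n\cdot2^{n(j+1)}\cdot2^{-nr+nk_{i_0}+2(j+1)+(n-s+\eta)r}\le C2^{-(s-2\eta)r},
\]
with $C$ independent of $r$, because $j=o(r)$. It follows that $\lambda^*(Y_X)\le C'(\diam X)^{s-2\eta}$ for all $X$ and some constant $C'$.

If $(X_i)$ covers $E^\circ$, then $(Y_{X_i})$ covers $Y$ by \eqref{eq:seed}. So $\sum_i(\diam X_i)^{s-2\eta}\ge\lambda^*(Y)/C'>0$. Now let $\eta\to0$.
\end{proof}

\subsubsection{The images of $E^\circ$}
Let $U\subset\rr^n$ be open, let $F\colon U\to\rr^m$ be $C^1$, and let $J\in\JJ$ have size $m$. Let $K\subset U$ be a nonempty compact set on which the matrix $(\partial F/\partial x_i)_{i\in J}$ is invertible.

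\begin{lem}[The correction lemma]\label{lem:correction}
There are an integer $C\geq 1$ and, for each $j$, a $J$-correction $T_j$ at stage $j$ such that for all large $j$, all $\sigma\in\Omega_{k_{j+1}}$ and all $p\in K\cap Q(T_j(\sigma))$,
\begin{equation}\label{eq:grid}
\dist\big(F(p),\,C^{-1}2^{-u_{j,m}}\zz^m\big)\le C2^{-k_{j+1}}.
\end{equation}
\end{lem}

\begin{proof}
Let $S(z,\rho)$ be the set of $z'$ with $|z'_i-z_i|\le\rho/2$ for $i\in J$ and $z'_i=z_i$ for $i\notin J$. The map $x\mapsto((x_i)_{i\notin J},F(x))$ is a local diffeomorphism near $K$. By the inverse function theorem and compactness, there are $\rho_0>0$ and an integer $C$ with the following property. Whenever $0<\rho\le\rho_0$ and $\dist(z,K)\le\rho$, the map $F$ is defined and $C$-Lipschitz on $z+[-\rho,\rho]^n$, and
\begin{equation}\label{eq:open}
F(S(z,\rho))\supset F(z)+[-\rho/C,\rho/C]^m.
\end{equation}

Put $u=u_{j,m}$ and $\rho=2^{-u}$. For the finitely many $j$ with $\rho>\rho_0$, let $T_j=\mathrm{id}$. Otherwise, let $\sigma\in\Omega_{k_{j+1}}$. For $i\in J$, the first $u$ digits in row $i$ of $\sigma$ determine a closed dyadic interval of length $\rho$; let $z_i$ be its midpoint. For $i\notin J$, let $z_i=\val(\sigma)_i$. Consider the arrays $\sigma'$ that agree with $\sigma$ outside $J\times[u,k_{j+1})$. Their cubes $Q(\sigma')$ lie in $z+[-\rho,\rho]^n$, and together they cover $S(z,\rho)$.

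If $\dist(z,K)>\rho$, put $T_j(\sigma)=\sigma$. Then $Q(T_j(\sigma))$ misses $K$, and there is nothing to prove. If $\dist(z,K)\le\rho$, use \eqref{eq:open} to find $z'\in S(z,\rho)$ with $F(z')\in(\rho/C)\zz^m$, and let $T_j(\sigma)$ be one of the above arrays $\sigma'$ with $z'\in Q(\sigma')$. Every $p\in Q(\sigma')$ then satisfies $|F(p)-F(z')|\le C2^{-k_{j+1}}$.
\end{proof}

Given such corrections, let $g(j)=(T_j,\mathbf 0)\in A_j$, where $\mathbf 0$ is the zero array.

\begin{lem}\label{lem:null}
If $g$ is guessed by $L[a]$, then $F(E^\circ\cap K)$ is $h_m$-null.
\end{lem}

\begin{proof}
Let $N_j$ be the set of points of $F(K)$ within distance $C2^{-k_{j+1}}$ of the grid $C^{-1}2^{-u_{j,m}}\zz^m$. As $F(K)$ is bounded, $N_j$ is covered by $O(2^{mu_{j,m}})$ sets of diameter $2^{-k_{j+1}}$. By \eqref{eq:sum} and Lemma \ref{lem:BC}, the set $N=\limsup_jN_j$ is $h_m$-null.

Let $w\in W(g)$ and $p\in E_w\cap K$. For infinitely many $j$ we have $T^w_j=T_j$. For each such $j$, step (3) shows that $p\in Q(T_j(\sigma))$ for some $\sigma$. So $F(p)\in N$ by \eqref{eq:grid}. Thus
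\[
F(E^\circ\cap K)\subset N\cup\bigcup_{w\in W\setminus W(g)}F(E_w\cap K).
\]
The union on the right is countable by Proposition \ref{prp:W}. Each $E_w$ is contained in the $\limsup$ of a sequence of cubes whose $j$-th member has diameter $2^{-k_{j+1}}$. So $E_w$ is $h_m$-null by \eqref{eq:sum}. Since $F$ is locally Lipschitz, $F(E_w\cap K)$ is $h_m$-null as well.
\end{proof}

\subsection{Completing the proof}\label{sec:finish}
Put $M_j=2^{nk_{j+1}}$ and
\begin{equation}\label{eq:f}
f(i)=\prod_{j\in I_i}M_j^{M_j+1}.
\end{equation}
Then $f(i)\ge\prod_{j\in I_i}|A_j|$. The function $f$ does not depend on $s$ or $a$, and it is computable if $h=h_*$.

\begin{proof}[Proof of Theorem \ref{thm:first}]
Under $\GG$ take $h=h_*$. Under $\GG^+$ replace the given $h$ by $h+h_*$. In either case $\GG(f)$ holds, and $h_m$-null sets have dimension at most $t_m$. Let $\JJ$ consist of all nonempty subsets of $\{1,\dots,n\}$, and run the construction with the real $a$ from Lemma \ref{lem:blocks}. Then $Y=\Omega_\omega$, so $E^\circ$ is a nonempty co-analytic set of dimension at least $s$.

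The domain $U$ of a submersion $F$ into $\rr^m$ is a countable union of compact sets, on each of which a fixed $m\times m$ minor of the derivative is nonzero. So $F(E^\circ\cap U)$ is $h_m$-null by Lemma \ref{lem:null}. Now let
\[
E=\bigcup\set{qE^\circ+v}{q\in\qq,\ q>0,\ v\in\qq^n}.
\]
This set is co-analytic. Each map $x\mapsto F(qx+v)$ is again a submersion, so $F(E\cap U)$ is $h_m$-null. Applied to the identity map, this gives $\dim_H(E)\le s$. Every nonempty open set $U$ contains one of the copies $qE^\circ+v$, so $\dim_H(E\cap U)=s$. Lemma \ref{lem:lower} now gives $\dim_H(F(E\cap U))\ge t_m$.
\end{proof}

\begin{cor}[$\GG$]\label{cor:pairs}
Let $1\le m<n$ and $s\in[0,n]$. There is a co-analytic subset of $\rr^n$ of dimension $s$ whose projections onto $m$-planes all have dimension $t$ if and only if
\[
\max\{0,s-n+m\}\le t\le\min\{s,m\}.
\]
\end{cor}

\begin{proof}
The upper bound is clearly necessary, and the lower bound is necessary by Lemma \ref{lem:lower}. Conversely, adjoin to the set of Theorem \ref{thm:first} a compact set of dimension $t$ in each coordinate $m$-plane. Every $\proj_P$ is injective on one of these planes, so the projection of the union has dimension $\max\{t_m,t\}=t$.
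\end{proof}

\section{The Proof of Theorem \ref{thm:second}}

We identify the projection onto the line at angle $\theta$ with the map $\proj_\theta(x)=x_1\cos\theta+x_2\sin\theta$.

\begin{thm}\label{thm:second}
The following are equivalent.
\begin{enumerate}
\item $\GG^+$.
\item For every gauge $h$, some co-analytic plane set meets every ray and has $h$-null projections in all directions.
\item For every gauge $h$, some $\bS^1_2$ plane set meets every ray and has $h$-null projections in a non-null set of directions.
\end{enumerate}
\end{thm}

Clearly (2) implies (3). We prove the other two implications separately.

\subsection{From guesses to rays}

\begin{proof}[Proof that (1) implies (2)]
Run the construction of Section \ref{sec:construction} with $n=2$, $s=1$, $\JJ=\{\{2\}\}$ and the given $h$. Take $a$ from Lemma \ref{lem:blocks}, applied to \eqref{eq:f}. The first row of an array is now never rewritten. By \eqref{eq:seed}, every element of $[0,1]$ is therefore the first coordinate of a point of $E^\circ$.

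Let $E$ be the image of $E^\circ\cap([0,1)\times[0,1])$ under
\[
(x_1,x_2)\mapsto(1+x_2)(\cos2\pi x_1,\sin2\pi x_1).
\]
This map is a Borel isomorphism from $[0,1)\times[0,1]$ onto an annulus. So $E$ is co-analytic, and it meets every ray. Further, $\proj_\theta(E)\subset F(E^\circ)$, where $F(x)=(1+x_2)\cos(2\pi x_1-\theta)$. Wherever $\partial F/\partial x_2$ vanishes, so does $F$. The rest of the plane is a countable union of compact sets to which Lemma \ref{lem:null} applies with $J=\{2\}$. As $t_1=0$, the set $F(E^\circ)$ is $h$-null.
\end{proof}

\subsection{From rays to guesses}
Fix $f\colon\omega\to\omega\setminus\{0\}$. We code elements of $\prod f$ by angles. Let
\[
\epsilon_j=\prod_{i\le j}\frac1{2f(i)}\qquad\text{and}\qquad\varphi(g)=\sum_j2g(j)\epsilon_j\in[0,1].
\]
Since $\sum_{i>j}(2f(i)-1)\epsilon_i=\epsilon_j$, looking at the first difference between two functions shows that
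\begin{equation}\label{eq:sep}
g(j)\ne g'(j)\quad\text{implies}\quad|\varphi(g)-\varphi(g')|\ge\epsilon_j\qquad(g,g'\in\textstyle\prod f).
\end{equation}
Choose positive reals $\delta_i\le\epsilon_{4^{i+1}}$ with $\delta_{i+1}\le4^{-i-1}\delta_i$, and a gauge $h$ with $h(\delta_i)=2^{-i}$ for all $i$. We write $h^2$ for the pointwise square of $h$.

The first lemma is Kaufman's energy argument \cite{kaufman}, adapted to this gauge; compare \cite{BFVZ}.

\begin{lem}\label{lem:energy}
If $B\subset\rr^2$ is analytic and $\proj_\theta(B)$ is $h$-null for a non-null set of $\theta\in[0,\pi)$, then $B$ is $h^2$-null.
\end{lem}

\begin{proof}
Suppose not, and take a measure $\mu$ on $B$ from Theorem \ref{thm:frostman} for the gauge $h^2$. The pairs $(x,y)$ with $|x-y|\le\delta_i$ have $\mu\times\mu$-measure at most $C4^{-i}$. For any other pair, the angles $\theta$ with $|\proj_\theta(x-y)|\le\delta_{i+1}$ have measure at most $\pi\delta_{i+1}/\delta_i\le 4^{-i}$. Moreover, for all $r\geq 0$,
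\[
\frac1{h(r)}\le2+\sum_i2^{i+2}\,\mathbf 1_{[0,\delta_{i+1}]}(r).
\]
Hence
\[
\int_0^\pi\iint\frac{d\mu(x)\,d\mu(y)}{h(|\proj_\theta(x-y)|)}\,d\theta\le2\pi+\sum_i2^{i+2}(\pi C+1)4^{-i}<\infty.
\]
Choose $\theta$ for which the inner double integral is finite and $\proj_\theta(B)$ is $h$-null. Let $\nu$ be the image of $\mu$ under $\proj_\theta$. For some $M$, the set $Z$ of $x\in\rr$ with $\int d\nu(y)/h(|x-y|)\le M$ has $\nu(Z)>0$. An interval $D$ that meets $Z$ satisfies $\nu(D)\le Mh(\diam D)$. So every cover of $\proj_\theta(B)$ by intervals $D_i$ has $\sum_ih(\diam D_i)\ge\nu(Z)/M$, a contradiction.
\end{proof}

The second lemma is a quantitative form of the familiar link between strong measure zero and infinitely often equal functions \cite[Chapter 8]{BJ}.

\begin{lem}\label{lem:decode}
If $Z\subset\rr$ is $h^2$-null, then $Z$ is Lebesgue null, and some $g'\in\omega^\omega$ agrees infinitely often with every $g\in\prod f$ for which $\varphi(g)\in Z$.
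\end{lem}

\begin{proof}
By Lemma \ref{lem:BC}, $Z\subset\limsup_jD_j$ for intervals $D_j$ with $\sum_jh^2(\diam D_j)<1$. List them in order of non-increasing length, so that $h^2(\diam D_j)<1/(j+1)$. If $4^i\le j+1<4^{i+1}$, then $h^2(\diam D_j)<h^2(\delta_i)$, and hence $\diam D_j<\delta_i\le\epsilon_j$. As $\sum_j\epsilon_j<\infty$, the set $Z$ is Lebesgue null. By \eqref{eq:sep}, all $g$ with $\varphi(g)\in D_j$ have the same value at $j$. Let $g'(j)$ be this value, or $0$ if there is no such $g$.
\end{proof}

\begin{proof}[Proof that (3) implies (1)]
Given $f$, let $h$ be as above, and let $E$ be given by (3). For a Borel set $B\subset E$, let $Z_B$ be the set of $\varphi\in[0,1]$ such that $B$ meets the ray at angle $\varphi$. The angle is a locally Lipschitz function away from the origin, so $Z_B$ is $h^2$-null by Lemma \ref{lem:energy}. Thus Lemma \ref{lem:decode} applies to every $Z_B$.

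Suppose that $\omega_1^{L[b]}<\omega_1$ for all reals $b$. By (D2), there is a function with $\bS^1_2$ graph that assigns to each $\varphi\in[0,1]$ a point of $E$ on the ray at angle $\varphi$. By (D5) it is measurable. By Lusin's theorem it is continuous on a compact set of positive measure. The image of that set is a compact $B\subset E$ for which $Z_B$ is not Lebesgue null, a contradiction.

So $\omega_1^{L[a]}=\omega_1$ for some real $a$. Enlarge $a$ so that $E$ is $\Sigma^1_2(a)$ and $f\in L[a]$. Let $g_0\in\prod f$. Since $E$ meets every ray, (D4) gives a Borel set $B\subset E$, coded in $L[a]$, with $\varphi(g_0)\in Z_B$. Consider the set of $g'\in\omega^\omega$ such that
\[
\forall g\in\textstyle\prod f\ \big(\varphi(g)\in Z_B\ \rightarrow\ \exists^\infty j\ g(j)=g'(j)\big).
\]
It is $\Pi^1_1$ in a real of $L[a]$, and it is nonempty by Lemma \ref{lem:decode}. By (D3) it has a member in $L[a]$, and this member agrees infinitely often with $g_0$. Hence $a$ witnesses $\GG(f)$.
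\end{proof}

\section{The Proof of Theorem \ref{thm:third}}

By \emph{adding $\kappa$ random reals} we mean forcing with the measure algebra of $(\cant)^\kappa$.

\begin{thm}\label{thm:third}
After adding at least $(2^{\aleph_0})^+$ random reals to a model of $\ZFC$, the following holds. For all $1\le m<n$ and every $E\subset\rr^n$, the planes that are good for $E$ form a set of full outer measure in $G(n,m)$. In particular, there is no Davies set.
\end{thm}

\subsection{A roadmap}
Suppose that every projection of $E$ has an economical cover, and choose one for each plane. If we could integrate over these choices, then the points whose projections are almost surely covered would form a Borel superset of $E$, and Theorem \ref{thm:KM} would bound its dimension. The choice of covers need not be measurable, but the following principle lets us integrate nonetheless.
\begin{quote}
$\ME$: let $X$ and $Z$ be Polish spaces, let $\gamma$ be a Borel probability measure on $X$, and let $c\colon X\to Z$ be any function. Then there is a Borel probability measure $\nu$ on $X\times Z$, with first marginal $\gamma$, that gives measure $1$ to every Borel set containing the graph of $c$.
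\end{quote}

\subsection{Extending measures}
The next proposition is a form of Carlson's theorem \cite{carlson} that, consistently, Lebesgue measure extends to any countable family of sets; see also \cite[Section 552]{fremlin}. We include a proof of the form that we use.

\begin{prp}[Carlson]\label{prp:ME}
$\ME$ holds after adding $\kappa\ge(2^{\aleph_0})^+$ random reals.
\end{prp}

\begin{proof}
Every Borel probability measure on a Polish space is the image of the fair-coin measure under a Borel map, and every Polish space is Borel isomorphic to a Borel subset of $\cant$. So we may assume that $X=Z=\cant$ and that $\gamma$ is the fair-coin measure.

Let $M$ be the ground model, and let $r=(r_\alpha)_{\alpha<\kappa}$ be generic. We use two standard facts \cite[Chapter 3]{BJ}. First, every name for a real is given by a Borel function, coded in $M$, of countably many coordinates of $r$. Second, if $S,S'\in M$ are disjoint countable subsets of $\kappa$, then $r\res S'$ is random over $M[r\res S]$.

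Work in $M$, and let $\dot c$ be a name for $c$ that is forced to be a function from $\cant$ to $\cant$. For $\alpha<(2^{\aleph_0})^+$, choose a countable set $S_\alpha\ni\alpha$ and a Borel function $b_\alpha$ such that $\dot c(\dot r_\alpha)=b_\alpha(\dot r\res S_\alpha)$ is forced. By the $\Delta$-system lemma, there is a set $\Gamma$ of $(2^{\aleph_0})^+$ indices on which the $S_\alpha$ form a $\Delta$-system with some root $R$. We may assume that $\Gamma\cap R=\emptyset$, and that the sets $S_\alpha\setminus R$ for $\alpha\in\Gamma$ all have the same size $d\le\omega$. Enumerate each of them in type $d$, starting with $\alpha$. Each $b_\alpha$ then becomes a Borel function on $(\cant)^R\times(\cant)^d$. There are only $2^{\aleph_0}$ of these, so we may assume that they all equal one function $b$.

Now work in $M[r]$. For $\alpha\in\Gamma$, let $z_\alpha\in(\cant)^d$ list $r\res(S_\alpha\setminus R)$ according to the chosen enumeration. Define a Borel map
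\[
H\colon(\cant)^d\to\cant\times\cant,\qquad H(z)=\big(z(0),\,b(r\res R,z)\big).
\]
Then $H(z_\alpha)=(r_\alpha,c(r_\alpha))$ for all $\alpha\in\Gamma$. Let $\nu$ be the image of the product measure under $H$. Its first marginal is $\gamma$.

It remains to show that every Borel set $D$ with $\nu(D)>0$ meets the graph of $c$. The set $H^{-1}(D)$ has positive measure, and it is coded in $M[r\res S]$ for some countable $S\in M$. In $M$, choose distinct $\alpha_0,\alpha_1,\ldots\in\Gamma$ such that each $S_{\alpha_i}\setminus R$ misses $S$. The sequence $(z_{\alpha_i})_{i<\omega}$ is random over $M[r\res S]$, and almost every sequence has a term in $H^{-1}(D)$. So $H(z_{\alpha_i})\in D$ for some $i$.
\end{proof}

\subsection{Finding good planes}

\begin{proof}[Proof of Theorem \ref{thm:third}]
By Proposition \ref{prp:ME}, it suffices to argue from $\ME$. Suppose that the good planes for $E$ do not have full outer measure. Then some compact $X\subset G(n,m)$ of positive measure consists of exceptional planes. Let $\gamma$ be the normalised restriction of the invariant measure to $X$.

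Let $\Theta$ be the set of rationals $t$ with $0<t\le m$ and $t<\dim_H(E)$. For each $P\in X$ there is $t\in\Theta$ with $\hh^t(\proj_P(E))=0$. Indeed, if $\dim_H(E)>m$ we take $t=m$. Otherwise we take $t$ strictly between $\dim_H(\proj_P(E))$ and $\dim_H(E)$.

Let $Z$ be the set of pairs $z=(t,(D_i)_{i<\omega})$, where $t\in\Theta$ and the $D_i$ are rational open balls in $\rr^n$ with $\sum_i(\diam D_i)^t\le1$. It is a closed subset of a countable product of countable discrete spaces, and hence Polish. Put $N_z=\limsup_iD_i$, and let $Z_t$ be the set of elements of $Z$ with first entry $t$. By Lemma \ref{lem:BC} we have $\hh^t(N_z)=0$ for $z\in Z_t$, and we can choose $c\colon X\to Z$ with
\[
\proj_P(E)\subset N_{c(P)}\qquad\text{for all }P\in X.
\]
Let $\nu$ be given by $\ME$. Since $\Theta$ is countable, we can fix $t\in\Theta$ with $\nu(X\times Z_t)>0$.

The relation $\proj_P(x)\in N_z$ is Borel in $(x,P,z)$. Therefore
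\[
B=\big\{x\in\rr^n\ \big\vert\ \nu\big(\set{(P,z)}{\proj_P(x)\in N_z}\big)=1\big\}
\]
is Borel. If $x\in E$, then the set being measured contains the graph of $c$. So $E\subset B$, and hence $\dim_H(B)>t$. By Theorem \ref{thm:frostman}, there are $t'>t$ and a compactly supported probability measure $\mu$ on $B$ with $\mu(B(x,r))\le Cr^{t'}$ for all $x$ and $r$.

By the definition of $B$ and Fubini's theorem,
\[
\mu\big(\set{x}{\proj_P(x)\in N_z}\big)=1\qquad\text{for $\nu$-almost all }(P,z).
\]
But the first marginal of $\nu$ is $\gamma$. So by Theorem \ref{thm:KM}, the same quantity is $0$ for $\nu$-almost all $(P,z)\in X\times Z_t$. This contradicts $\nu(X\times Z_t)>0$.
\end{proof}

\subsection{Outer measure cannot be replaced by measure}
We finish by applying the construction of Section \ref{sec:first} inside the random model.

\begin{prp}\label{prp:sharp}
After adding $\aleph_2$ random reals to $L$, there is a co-analytic plane set $E$ of dimension $1$ such that both
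\[
\set{\theta}{\dim_H(\proj_\theta(E))=0}\qquad\text{and}\qquad\set{\theta}{\dim_H(\proj_\theta(E))=1}
\]
have full outer measure in $[0,\pi)$.
\end{prp}

\begin{proof}
Let $E$ be the set $E^\circ$ of Section \ref{sec:construction} for $n=2$, $s=1$, $h=h_*$, $a=0$ and $\JJ=\{\{1\},\{2\}\}$. The sequence $(A_j)$ is computable. Measure algebras preserve outer measure \cite[Section 552]{fremlin}, so the constructible elements of $\Omega_\omega$ and of $[0,\pi)$ have full outer measure. As $Y\supset\Omega_\omega\cap L$, Lemma \ref{lem:dimension} gives $\dim_H(E)\ge1$.

Let $\theta\in L$. Apply Lemma \ref{lem:correction} inside $L$ to $F=\proj_\theta$ and $K=[0,1]^2$, with $J$ chosen so that the relevant partial derivative is nonzero. The conclusion of that lemma is a $\Pi^1_1$ statement about $\theta$, $C$ and $(T_j)$, so it remains true in the extension. The associated function $g$ is constructible, so Lemma \ref{lem:null} gives $\dim_H(\proj_\theta(E))=0$. Hence the first set has full outer measure, and $\dim_H(E)=1$ by Lemma \ref{lem:lower}. The second set has full outer measure by Theorem \ref{thm:third}.
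\end{proof}

\end{document}
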